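\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[The Erd\H{o}s--Rothschild problem in random graphs]{Subgraphs of random graphs with the most\\ clique-free colourings and orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

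\begin{abstract}
For every $k\geq 2$, we find the sharp threshold above which the subgraphs of $G(n,p)$ with the most $2$- or $3$-edge-colourings containing no monochromatic $K_{k+1}$ are precisely its largest $k$-partite subgraphs. We do the same for orientations that avoid a given tournament. This extends theorems of Alon, Balogh, Keevash and Sudakov and of Alon and Yuster to random graphs.
\end{abstract}

\maketitle

\section{Introduction}

Fix $k\geq 2$. For a graph $H$, let $c_r(H)$ be the number of $r$-colourings of $E(H)$ with no monochromatic $K_{k+1}$. For a tournament $T$ on $k+1$ vertices, let $c_T(H)$ be the number of orientations of $H$ with no copy of $T$. In 1974, Erd\H{o}s~\cite{Er74} asked which $n$-vertex graphs maximise these quantities, the first question being joint with Rothschild. Yuster~\cite{Yu96} solved the colouring problem for triangles and two colours. Alon, Balogh, Keevash and Sudakov~\cite{ABKS} proved that, for large $n$, the Tur\'an graph is the unique maximiser of $c_2$ and of $c_3$, and that it is not a maximiser of $c_r$ for any $r\geq 4$. Alon and Yuster~\cite{AY06} showed that it also maximises $c_T$. For later progress on larger $r$, see~\cite{PS}.

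Clemens, Das and Tran~\cite{CDT} asked which extremal problems have this feature, that their extremal structures also admit the most $2$- or $3$-colourings with no monochromatic forbidden configuration. We answer this question for Tur\'an's problem in the random graph $G(n,p)$. That problem was introduced by Babai, Simonovits and Spencer~\cite{BSS}. After work of Brightwell, Panagiotou and Steger~\cite{BPS}, its threshold was found up to a constant factor by DeMarco and Kahn~\cite{DKMantel,DKTuran}. Hoshen and Samotij~\cite{HS} and Hoshen, Samotij and Zhukovskii~\cite{HSZ} then determined the constant. To state their result, set\footnote{All logarithms without a base are natural.}
\[
 s=\binom{k+1}{2}-1\qquad\text{and}\qquad p_k=\left(\frac{2(k+1)k^{k-1}}{k+2}\cdot\frac{\log n}{n^{k-1}}\right)^{1/s}.
\]
For example, $p_2=\sqrt{3\log n/n}$.

\begin{theorem}[\cite{HS,HSZ}]\label{thm:turan}
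Let $k\geq2$ and $\eps>0$. If $p\geq(1+\eps)p_k$, then with high probability every largest $K_{k+1}$-free subgraph of $G(n,p)$ is $k$-partite. If $1/n\ll p\leq(1-\eps)p_k$, then with high probability this is false.
\end{theorem}

Let $b(G)$ be the largest number of edges in a $k$-partite subgraph of $G$. Such a subgraph has $r^{b(G)}$ colourings and $2^{b(G)}$ orientations, all of which are allowed. Theorem~\ref{thm:turan} does not prevent a subgraph that has more edges, and contains cliques, from having more. Orientations and colourings of $G(n,p)$ itself have been counted up to an error in the exponent (see, e.g.,~\cite{AKMP,CKMM,CLZ}), but we know of no earlier result on maximising over its subgraphs. We solve this problem exactly.

\begin{theorem}\label{thm:main}
Let $k\geq2$ and $\eps>0$. Suppose that either $c=c_r$ with $r\in\{2,3\}$, or $c=c_T$ for a tournament $T$ on $k+1$ vertices and $r=2$. The following hold for $G=G(n,p)$ with high probability.
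\begin{enumerate}[$(i)$]
\item If $p\geq(1+\eps)p_k$, then every $H\subset G$ satisfies
\[
 c(H)\leq r^{b(G)},
\]
with equality if and only if $H$ is $k$-partite and has $b(G)$ edges.
\item If $1/n\ll p\leq(1-\eps)p_k$, then some subgraph of $G$ that maximises $c$ is not $k$-partite.
\end{enumerate}
\end{theorem}

Part $(ii)$ is immediate from Theorem~\ref{thm:turan}, which provides a $K_{k+1}$-free subgraph that is not $k$-partite and has at least $b(G)$ edges. Our contribution is part $(i)$. Taking $p=1$ recovers the theorems of~\cite{ABKS,AY06} for these values of $r$. Restricting to $K_{k+1}$-free $H$ recovers the first half of Theorem~\ref{thm:turan}, which we do not use.

The proof has three ingredients. First, the container method shows that a subgraph with many colourings is nearly $k$-partite. Second, we show that each edge inside a part destroys more colourings than it creates, provided that it lies in enough cliques across the partition. Third, we must find these cliques across a partition that depends on $G$. For this we use the idea of DeMarco and Kahn~\cite{DKTuran} of applying Harris's inequality to the common core of the maximum cuts. We reach such a core by a short randomised procedure, which describes the relevant part of a nearly maximum cut by a few pinned vertices.

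\section{Outline of the proof of Theorem~\ref{thm:main}}

We describe the case of colourings. Suppose that $H\subset G$ satisfies $c(H)\geq r^{b(G)}$. Let $\Pi$ be a maximum $k$-cut of $H$, and let $I$ be the graph of edges of $H$ that lie inside its parts. The container method gives $e(I)=o(n^2p)$, and we wish to prove that $I$ is empty. The edges of $I$ multiply the number of colourings by at most $r^{e(I)}$, so we must find a larger loss among the edges that cross $\Pi$.

\subsection{Vertices of large degree}
Suppose that most edges of $I$ meet vertices $x$ whose degree in $I$ is of order $np$. If no colour appears often from $x$ to every part, then a local calculation, as in~\cite{ABKS}, gains a factor of $8/9$ for each edge of $I$ at $x$. This is one of the two places where we need $r\leq3$. If some colour does appear often to every part, then many cliques in the neighbourhood of $x$ must avoid being monochromatic in it, and the loss is even larger.

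\subsection{Vertices of small degree}
Otherwise, following~\cite{BMSW,HS}, we choose $Q\subset I$ with maximum degree $O(np/\log n)$. We look for many edge-disjoint ways of extending edges of $Q$ to cliques across $\Pi$. For a fixed cut, Janson's inequality provides them with probability large enough for a union bound over $Q$. A further union bound over all cuts is impossible. However, $e(H)\geq b(G)$, so $\Pi$ is within $e(I)$ edges of being a maximum cut of $G$.

\subsection{Pinning a cut}
Consider the largest cuts among those that agree with $\Pi$ on a set of pinned vertices. If they all put a vertex in the same wrong part, then pinning that vertex reduces the optimum. This can happen at most $e(I)$ times. If they do not agree with one another on most vertices, then we delete a random edge inside a part of $\Pi$. There are fewer ways to undo this deletion than to perform it, so long runs of deletions are exponentially unlikely. When neither step is possible we have a core to which Harris's inequality applies. The resulting Proposition~\ref{prop:pinning} takes the place of the switching arguments of~\cite{DKTuran,HS}, on which the deletion step is modelled.

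\section{The main result}\label{sec:main}

From now on we fix $k$, $c$, $r$ and $\eps\in(0,1)$, and assume that $n$ is large and $p\geq(1+\eps)p_k$. Put
\[
 R=3^{s+1},\qquad \lambda_j=n^{j-2}p^{\binom j2-1}=\big(np^{(j+1)/2}\big)^{j-2},\qquad \Lambda=\lambda_{k+1}=n^{k-1}p^s.
\]
We have
\begin{equation}\label{eq:lambda}
 \Lambda\geq(1+\eps)k^{k-1}\log(n^2p)\qquad\text{and}\qquad \lambda_j\geq n^{1/(k+2)}\quad\text{for }3\leq j\leq k.
\end{equation}
The first inequality holds at $p=(1+\eps)p_k$, and $\Lambda/\log(n^2p)$ increases with $p$. The second follows from $p\geq n^{-2/(k+2)}$. In particular, $np^2=\lambda_3\geq\log n$.

A \emph{cut} is an ordered partition $\Pi=(V_1,\dots,V_k)$ of $[n]$. Its \emph{size} $e_G(\Pi)$ is the number of edges of $G$ joining different parts, and its \emph{deficit} is $b(G)-e_G(\Pi)$. We call $G$ \emph{typical} if it has the following two properties.
\begin{enumerate}
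\item[(T1)] All degrees are at most $2np$, and all codegrees are at most $10np^2$.
\item[(T2)] For every partition of $[n]$, into any number of classes, the number of edges inside classes is within $n^{15/8}p$ of $p$ times the number of pairs inside classes.
\end{enumerate}
By Chernoff's inequality and a union bound, $G(n,p)$ is typical with high probability.

To treat colourings and orientations together, we call a colour or a direction a \emph{label}. The label of $xw$ \emph{at $x$} is its colour, or else ``in'' or ``out''. A labelling of $K_{k+1}$ is \emph{forbidden} if it is monochromatic or a copy of $T$, respectively. A labelling of a graph is \emph{valid} if it contains no forbidden clique.

\begin{lemma}\label{lem:labels}
Consider a clique on the vertices $x,w_1,\dots,w_k$.
\begin{enumerate}[$(i)$]
\item Any label on a single edge extends to a forbidden labelling.
\item If $L_1,\dots,L_k$ are sets of labels with $\prod_j|L_j|>\frac89r^{k-1}$, then there is a forbidden labelling in which the label of $xw_j$ at $x$ lies in $L_j$ for every $j$.
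\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ is clear. For orientations, the hypothesis of $(ii)$ implies that no $L_j$ is empty and at most one is a singleton, so $(i)$ applies. For colourings, suppose that the sets have no common colour. Then $\sum_j(r-|L_j|)\geq r$, and Bernoulli's inequality gives $\prod_j(|L_j|/r)\leq(1-1/r)^r$. This is a contradiction, since $r(1-1/r)^r\leq8/9$ for $r\in\{2,3\}$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $H'\subset G'$ be graphs, and let $F_1,\dots,F_\nu$ be disjoint non-empty sets of at most $s$ edges of $G'$, each with a prescribed labelling. At most $r^{e(G')}\exp(-\nu/3^s)$ labellings of $H'$ contain none of the $\nu$ prescribed labellings.
\end{lemma}

\begin{proof}
There are at most $r^{|F_i|}-1\leq r^{|F_i|}(1-3^{-s})$ ways to label $F_i\cap E(H')$, whether or not $F_i\subset E(H')$.
\end{proof}

The next lemma is proved in Section~\ref{sec:stability}.

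\begin{lemma}\label{lem:stability}
For every $\beta>0$, with high probability every $H\subset G(n,p)$ such that $c(H)\geq r^{b(G(n,p))}$ can be made $k$-partite by deleting at most $\beta n^2p$ edges.
\end{lemma}

\begin{definition}
Let $Q$ be a non-empty graph on $[n]$, and let $V(Q)$ be the set of endpoints of its edges. An \emph{extension} is the set of all $s$ pairs other than $xy$ in a set $\{x,y,w_2,\dots,w_k\}$, where $xy\in E(Q)$ and the $w_j$ are distinct vertices outside $V(Q)$. Let $S=(S_1,\dots,S_k)$ be disjoint sets with $V(Q)\subset S_1$. The extension is \emph{across $S$} if its vertices can be named so that $w_j\in S_j$ for each $j\geq2$. We write $\nu_G(Q,S)$ for the largest number of disjoint extensions across $S$ contained in $E(G)$.
\end{definition}

Given constants $\kappa,\xi\in(0,1)$, put $D=\lfloor\kappa np/\log n\rfloor$. We call $Q$ \emph{concentrated} if it has a vertex cover of size at most $2e(Q)/D$, and define
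\[
 d(Q)=\begin{cases}\lceil\xi e(Q)\log n\rceil&\text{if $Q$ is concentrated,}\\ 40k\,e(Q)&\text{otherwise.}\end{cases}
\]
In both cases $d(Q)\geq40k\,e(Q)$. Our main tool is the following lemma, whose two parts are proved in Sections~\ref{sec:low} and~\ref{sec:high}. Statements of this type also underlie the proof of Theorem~\ref{thm:turan} in~\cite{HS}.

\begin{lemma}\label{lem:key}
Let $G=G(n,p)$.
\begin{enumerate}[$(i)$]
\item There are $\kappa,\xi\in(0,1)$ such that the following holds with high probability. For every non-empty $Q\subset G$ with $\Delta(Q)\leq D$, and every cut $\Pi$ with $V(Q)\subset V_1$ and deficit at most $d(Q)$, we have $\nu_G(Q,\Pi)>R\,d(Q)$.
\item For every $\gamma\in(0,1)$ there is $\beta_1>0$ such that the following holds with high probability for all $Y\subset[n]$ with $|Y|\leq\beta_1n$. First, $e(G[Y])\leq\gamma np|Y|$. Second, suppose that each $y\in Y$ is given disjoint sets $N_1(y),\dots,N_k(y)\subset N_G(y)\setminus Y$ of size $\lceil\gamma np\rceil$. Then $G$ contains at least $Rnp|Y|$ edge-disjoint copies of $K_k$, each of which meets all of $N_1(y),\dots,N_k(y)$ for some $y\in Y$.
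\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(i)$]
Take $\kappa$ and $\xi$ from Lemma~\ref{lem:key}$(i)$, and set $\eta=\kappa\xi/(160k)$. Choose $\gamma>0$ so small that, with $g=\lceil\gamma np\rceil$,
\begin{equation}\label{eq:gamma}
 48^{\gamma/\eta}\leq e^{1/100}\qquad\text{and}\qquad 2^{rk+1}\,4^{rg}\sum_{i\leq krg}\binom{\lfloor 2np\rfloor}{i}\leq e^{\eta np/100}.
\end{equation}
Take $\beta_1$ from Lemma~\ref{lem:key}$(ii)$, and set $\beta=\eta\beta_1/2$. Assume that $G$ is typical and satisfies the conclusions of Lemmas~\ref{lem:stability} and~\ref{lem:key}.

Let $H\subset G$ satisfy $c(H)\geq r^{b(G)}$. Let $\Pi=(V_1,\dots,V_k)$ be a maximum cut of $H$, and let $I$ consist of the edges of $H$ inside its parts. If $I$ is empty, then $c(H)=r^{e(H)}$ and $e(H)=b(G)$, as required. So assume that $I$ is non-empty. We will show that $c(H)<r^{e_G(\Pi)}$, which is a contradiction.

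We have $e(I)\leq\beta n^2p$. Moreover, $e(H)\geq b(G)$, so the deficit of $\Pi$ in $G$ is at most $e(I)$. Let
\[
 X=\{x:\deg_I(x)\geq\eta np\}\qquad\text{and}\qquad I_0=I-X,
\]
and note that $|X|\leq\beta_1n$.

\medskip
\noindent\emph{Case 1: $e(I_0)\geq e(I)/20$.}
After reordering the parts, $I_1=I_0[V_1]$ has at least $e(I)/(20k)$ edges. Let $Q_0$ be a maximal subgraph of $I_1$ with $\Delta(Q_0)\leq D$. If $e(Q_0)\geq e(I_1)/2$, take $Q=Q_0$, so that $e(I)\leq40k\,e(Q)\leq d(Q)$.

Otherwise, let $Z$ be the set of vertices of degree $D$ in $Q_0$. Every edge of $I_1$ outside $Q_0$ meets $Z$, so $e(I_1)\leq2\eta np|Z|$. Let $Q$ consist of the edges of $Q_0$ that meet $Z$. Then $e(Q)\geq D|Z|/2$, so $Q$ is concentrated and
\[
 e(I)\leq40k\eta np|Z|\leq\frac{160k\eta}{\kappa}\,e(Q)\log n\leq d(Q).
\]

In either case, Lemma~\ref{lem:key}$(i)$ gives more than $R\,e(I)$ disjoint extensions across $\Pi$. Once $I$ has been labelled, each of them has a labelling that completes a forbidden clique, by Lemma~\ref{lem:labels}$(i)$. Applying Lemma~\ref{lem:count} to the edges that cross $\Pi$, we obtain
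\[
 c(H)\leq r^{e(I)}\,r^{e_G(\Pi)}\,e^{-3e(I)}<r^{e_G(\Pi)}.
\]

\medskip
\noindent\emph{Case 2: $e(I_0)<e(I)/20$.}
Put $M=\sum_{x\in X}\deg_I(x)$. Then $M>19e(I_0)$ and $M\geq\eta np|X|$. For $x\in X$, let $a(x)$ be the number of edges of $H$ at $x$ that cross $\Pi$, and let $u(x)=|N_G(x)\cap X|$. Given a labelling of the edges of $H$ at $x$, let $L_j(x)$ be the set of labels at $x$ that occur on at least $g$ edges from $x$ to $V_j\setminus X$. Call $x$ \emph{rich} if $\prod_j|L_j(x)|>\frac89r^{k-1}$.

We first count the labellings at $x$ for which $x$ is not rich. Choose the sets $L_j(x)$. Then choose the \emph{exceptional} edges, that is, the edges to some $V_j\setminus X$ whose label is not in $L_j(x)$. There are at most $rg$ of them for each $j$. Since $\Pi$ is a maximum cut of $H$, the vertex $x$ has at least $\deg_I(x)$ neighbours in $H$ in every part. It therefore sends at least
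\[
 h=\max\{0,\ \deg_I(x)-rg-u(x)\}
\]
non-exceptional edges to each $V_j\setminus X$. Fix $h$ of these for each $j$, and allow any label on the remaining edges. The number of ways to assign the labels is at most
\[
 r^{a(x)+\deg_I(x)-kh}\Big(\tfrac89r^{k-1}\Big)^h=r^{a(x)}\Big(\tfrac89\Big)^{\deg_I(x)}\Big(\tfrac{9r}8\Big)^{\deg_I(x)-h}.
\]
As $9r/8<4$, it follows from~\eqref{eq:gamma} that the number of labellings for which $x$ is not rich is at most
\[
 f(x):=\tfrac12\,r^{a(x)}\big(\tfrac89\big)^{\deg_I(x)}\,4^{u(x)}\,e^{\eta np/100}.
\]
The total number of labellings at $x$ is $r^{a(x)+\deg_I(x)}\leq4^{2np}f(x)$.

Now fix a labelling of the edges of $H$ that meet $X$, and let $Y$ be its set of rich vertices. By Lemma~\ref{lem:labels}$(ii)$, each $y\in Y$ has sets $N_j(y)\subset N_H(y)\cap(V_j\setminus X)$ of size $g$ with the following property: every copy of $K_k$ meeting all of these sets has a labelling that completes a forbidden clique with $y$. By Lemmas~\ref{lem:key}$(ii)$ and~\ref{lem:count}, the edges of $H-X$ that cross $\Pi$ can be labelled in at most
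\[
 r^{e_{G-X}(\Pi)}e^{-3np|Y|}\leq r^{e_{G-X}(\Pi)}4^{-2np|Y|}
\]
ways. Summing over the $2^{|X|}$ choices of $Y$ gives
\[
 c(H)\leq r^{e(I_0)}\,r^{e_{G-X}(\Pi)}\prod_{x\in X}2f(x).
\]
We have $\sum_xa(x)+e_{G-X}(\Pi)\leq e_G(\Pi)+e(G[X])$ and $\sum_xu(x)=2e(G[X])$. Also, $e(G[X])\leq\gamma np|X|\leq\gamma M/\eta$. Hence
\[
 \frac{c(H)}{r^{e_G(\Pi)}}\leq3^{e(I_0)}\,48^{e(G[X])}\,e^{M/100}\Big(\frac89\Big)^{M}\leq\Big(3^{1/19}\,e^{1/50}\cdot\frac89\Big)^M<1,
\]
which completes the proof.
\end{proof}

\section{Extensions across nearly maximum cuts}\label{sec:low}

In this section we prove Lemma~\ref{lem:key}$(i)$. We begin with a consequence of typicality. Put $N=n^2/(2k)$, fix $\zeta>0$, and let $(V_1,\dots,V_k)$ be a cut of a typical graph $G$ with deficit at most $\zeta n^2p$. Since $b(G)\geq(1-1/k)e(G)$, at most $e(G)/k+\zeta n^2p$ edges lie inside the parts. By (T2), we have $\sum_i\binom{|V_i|}2\leq N+(\zeta+o(1))n^2$, and so
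\begin{equation}\label{eq:balanced}
 \sum_i\binom{|V_i|}2\leq N+2\zeta n^2\qquad\text{and}\qquad\Big||V_i|-\frac nk\Big|\leq2\sqrt\zeta\,n\quad\text{for all }i.
\end{equation}

A \emph{witness family} for $Q$ is a family $\cW$ of non-empty subsets of extensions such that, for every extension $F$ and every vertex $w\notin V(Q)$ of $F$, some $W\in\cW$ with $W\subset F$ has $w$ as a vertex. We write $\mu(\cW)=\sum_{W\in\cW}p^{|W|}$. The next proposition compares nearly maximum cuts with fixed ones.

\begin{prop}\label{prop:pinning}
For every $\delta\in(0,1/10)$ there are $L,c_0>0$, depending only on $k$ and $\delta$, such that the following holds when $p\leq1-1/(10k^2)$. Let $Q$ be a non-empty graph with $\Delta(Q)\leq np/\log n$, let $\cW$ be a witness family for $Q$, and let $d$ and $m$ be integers with $1\leq d\leq c_0n^2p$. Suppose that
\[
 \PP\big(\nu_G(Q,S)\leq m+2sd\big)\leq q
\]
for all disjoint sets $S=(S_1,\dots,S_k)$ with $V(Q)\subset S_1$ and $\min_i|S_i|\geq(1-\delta)n/k$.

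Let $\cB$ be the set of typical graphs $G\supset Q$ that have a cut $\Pi$ of deficit at most $d$ with $V(Q)\subset V_1$ and $\nu_G(Q,\Pi)\leq m$. Then
\[
 \PP\big(G(n,p)\in\cB\big)\leq p^{e(Q)}\Big(2+\frac{\mu(\cW)}d\Big)^{Ld}\big(q+e^{-c_0n^2p}\big).
\]
\end{prop}

\begin{proof}
Let $\zeta>0$ be small in terms of $k$ and $\delta$, and put
\[
 \sigma=\delta/(5k),\qquad c_0=\sigma\zeta/2,\qquad t=\lceil\zeta n^2p\rceil.
\]
For each $G\in\cB$, fix a cut $\Pi$ as in the definition of $\cB$. We run a randomised procedure on $(G,\Pi)$. It maintains a graph $\Gamma$, a set of \emph{pinned} vertices and a set of \emph{protected} edges, which are initially $G$, $V(Q)$ and $E(Q)$.

A cut is \emph{optimal} if it has the largest size in $\Gamma$ among the cuts that agree with $\Pi$ on the pinned vertices. Two vertices are \emph{equivalent} if no optimal cut separates them, and an equivalence class is \emph{large} if it has at least $(1-\delta)n/k$ vertices. A vertex is \emph{frozen} to $i$ if it is in the $i$th part of every optimal cut. It is \emph{wrong} if it is frozen to some $i$ but is not in the $i$th part of $\Pi$. Finally, $W\in\cW$ is \emph{useful} if $W\subset E(\Gamma)$, no edge of $W$ is protected, and some vertex of $W$ is wrong.

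At each step we apply the first of the following rules that is applicable.
\begin{enumerate}
\item[(A)] If there are fewer than $k$ large classes, delete from $\Gamma$ a uniformly random unprotected edge that lies inside a part of $\Pi$.
\item[(B)] If some large class is not frozen, pin a uniformly random vertex from the union of all such classes.
\item[(C)] If there are at least $d$ useful sets, choose one uniformly at random, protect its edges and pin its least wrong vertex.
\item[(D)] Stop.
\end{enumerate}
We also abort the procedure as soon as it has deleted $t$ edges.

The optimal size never increases. It is at most $b(G)$ at the start, and it is always at least $e_G(\Pi)\geq b(G)-d$, since no edge crossing $\Pi$ is deleted. It therefore decreases at most $d$ times. We divide the run into at most $d+1$ \emph{phases}, ending a phase after each step that decreases it. Every optimal cut has deficit at most $d$ in $G$, and so satisfies~\eqref{eq:balanced}. In particular, each of its parts contains at most one large class.

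\begin{claim}\label{cl:phase}
A phase consists of some steps of type \textup{(A)}, then at most $k$ steps of type \textup{(B)}, and then at most one step of type \textup{(C)}.
\end{claim}

\begin{proof}
A step that preserves the optimal size can only shrink the set of optimal cuts. Thus, within a phase, classes only merge and frozen vertices stay frozen. Once there are $k$ large classes, there remain $k$ until the phase ends. A step of type (B) either ends the phase or freezes another large class. A step of type (C) excludes every optimal cut, and so it ends the phase.
\end{proof}

The \emph{record} of a run lists its phases and the types of their steps. It also lists each newly pinned vertex with its part in $\Pi$, and each set chosen by rule (C). It does not list the deleted edges. For a record $\rho$, let $\cO_\rho$ be the set of graphs that occur as the final value of $\Gamma$ in a run with record $\rho$. If $\rho$ has $j$ phases and has $n_A$, $n_B$ and $n_C$ steps of the three types, put
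\[
 w(\rho)=(12k^3)^j(1-\sigma)^{n_A}(2k/n)^{n_B}d^{-n_C}.
\]

\begin{claim}\label{cl:reverse}
$\PP(G(n,p)\in\cB)\leq\sum_\rho w(\rho)\,\PP(G(n,p)\in\cO_\rho)$.
\end{claim}

\begin{proof}
At least $N-n/2$ pairs lie inside the parts of $\Pi$. At most $t$ edges are deleted, and at most $e(Q)+sd$ are protected, where $e(Q)=o(n^2p)$. By (T2), rule (A) therefore always has at least $(N-2\zeta n^2)p$ choices. Rule (B) has at least $n/(2k)$ choices, and rule (C) has at least $d$. Moreover, if $\Gamma$ is the final graph, then
\[
 \PP(G(n,p)=G)=\big(p/(1-p)\big)^{n_A}\,\PP(G(n,p)=\Gamma).
\]
So the probability that $G(n,p)=G$ and a given run occurs is at most
\begin{equation}\label{eq:run}
 \PP(G(n,p)=\Gamma)\,\big((1-p)(N-2\zeta n^2)\big)^{-n_A}(2k/n)^{n_B}d^{-n_C}.
\end{equation}

Fix $\rho$ and $\Gamma\in\cO_\rho$. Both $G$ and the run are determined by the sequence of deleted edges, which we reconstruct backwards. When we come to a given deletion, we know the graph and the pinned vertices just after it, together with their parts. Hence we know the equivalence classes at that time.

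For the last deletion of a phase we use the trivial bound of $n^2/2$ choices, noting that
\[
 n^2/2\leq11k^3(1-p)(N-2\zeta n^2).
\]
Any other deletion preserves the optimal size, so the ends of the deleted edge are equivalent afterwards. It is also followed by a step of type (A), so some part $U$ of an optimal cut contains no large class. By~\eqref{eq:balanced}, each vertex of $U$ is then inequivalent to at least $\delta n/(2k)$ other vertices of $U$, and $|U|\geq n/(2k)$. The number of equivalent pairs is therefore at most
\[
 N+2\zeta n^2-\frac{\delta n^2}{8k^2}=\Big(1-\frac{\delta}{4k}\Big)N+2\zeta n^2.
\]
By (T2), the number of these pairs that are not edges of the current graph is at most
\[
 (1-p)\Big(1-\frac\delta{4k}\Big)N+2\zeta n^2+n^{15/8}+t\leq(1-\sigma)(1-p)(N-2\zeta n^2).
\]
Multiplying the numbers of choices by~\eqref{eq:run}, and using $11k^3\leq12k^3(1-\sigma)$, proves the claim.
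\end{proof}

For a record $\rho$, let $\pi(\rho)=\prod_Wp^{|W|}$, where the product is over the sets chosen by rule (C). These sets are disjoint from one another and from $E(Q)$, and no protected edge is deleted. Thus every graph in $\cO_\rho$ contains a fixed edge set $E_\rho$ with $p^{|E_\rho|}=p^{e(Q)}\pi(\rho)$, and so
\begin{equation}\label{eq:abort}
 \PP(G(n,p)\in\cO_\rho)\leq p^{e(Q)}\pi(\rho).
\end{equation}

\begin{claim}\label{cl:harris}
If $\rho$ is the record of a run that ends by rule \textup{(D)}, then
\[
 \PP(G(n,p)\in\cO_\rho)\leq q\,p^{e(Q)}\pi(\rho).
\]
\end{claim}

\begin{proof}
Let $S_i$ be the set of vertices frozen to $i$ at the end of the run. Then $V(Q)\subset S_1$, and each $S_i$ contains a large class. Consider an extension in $\Gamma$ that is across $S$ but not across $\Pi$. It has a wrong vertex outside $V(Q)$, so it contains some $W\in\cW$ with a wrong vertex. Either $W$ is useful or it contains a protected edge outside $Q$. The useful sets contain at most $sd$ edges in total, and at most $sd$ edges outside $Q$ are protected. Hence
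\[
 \nu_\Gamma(Q,S)\leq\nu_G(Q,\Pi)+2sd\leq m+2sd.
\]

The record specifies the final pinned vertices and their parts, so it defines optimal cuts and frozen vertices for every graph on $[n]$. For a fixed $S$ as in the statement of the proposition, let $\mathcal I_S$ be the event that $G(n,p)$ contains $E_\rho$ and its frozen sets are exactly $S_1,\dots,S_k$. Let $\mathcal D_S$ be the event that $\nu_{G(n,p)}(Q,S)\leq m+2sd$.

Suppose that $\mathcal I_S$ holds, and add an edge between two different sets $S_i$. The size of every optimal cut increases by one, and that of any other cut by at most one, so the set of optimal cuts does not change. Thus $\mathcal I_S$ is increasing in the pairs that join different sets $S_i$. The event $\mathcal D_S$ is decreasing and depends only on these pairs. Conditioning on all other pairs and applying Harris's inequality~\cite{Ha60}, we get $\PP(\mathcal I_S\cap\mathcal D_S)\leq q\,\PP(\mathcal I_S)$. The events $\mathcal I_S$ are disjoint, and each implies that $G(n,p)$ contains $E_\rho$. Summing over $S$ proves the claim.
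\end{proof}

It remains to sum over records. If a run is aborted, then $n_A=t$, and so $(1-\sigma)^{n_A/2}\leq e^{-c_0n^2p}$. By~\eqref{eq:abort} and Claims~\ref{cl:reverse} and~\ref{cl:harris},
\[
 \PP(G(n,p)\in\cB)\leq p^{e(Q)}\big(q+e^{-c_0n^2p}\big)\sum_\rho w(\rho)\,\pi(\rho)\,(1-\sigma)^{-n_A/2}.
\]
A step of type (B) can be recorded in at most $kn$ ways. Given $W$, a step of type (C) can be recorded in at most $k(k+1)$ ways. By Claim~\ref{cl:phase}, the last sum is therefore at most $\sum_{j\leq d+1}B^j$, where
\[
 B=12k^3\cdot\sum_{i\geq0}(1-\sigma)^{i/2}\cdot\sum_{i=0}^k(2k^2)^i\cdot\Big(1+\frac{k(k+1)\mu(\cW)}d\Big).
\]
This is at most $(2+\mu(\cW)/d)^{Ld}$ for a suitable $L=L(k,\delta)$.
\end{proof}

To estimate $q$ we use a standard variant of Janson's inequality.

\begin{lemma}\label{lem:janson}
Let $(F_i)$ be a finite indexed family of sets of pairs, all of the same size, which is between $1$ and $s$. Put
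\[
 \mu=\sum_ip^{|F_i|}\qquad\text{and}\qquad\bar\Delta=\sum_{(i,j):\,F_i\cap F_j\neq\emptyset}p^{|F_i\cup F_j|}.
\]
Let $\nu$ be the largest number of disjoint members contained in $G(n,p)$. For all $\alpha\in(0,1)$ and $m\geq0$,
\[
 \PP(\nu\leq m)\leq\alpha^{-sm}\exp\big(-(1-\alpha)^s\mu^2/\bar\Delta\big).
\]
\end{lemma}

\begin{proof}
Delete each edge of $G(n,p)$ independently with probability $\alpha$. If $\nu\leq m$, then some set of at most $sm$ edges meets every member contained in $G(n,p)$, so no member survives with probability at least $\alpha^{sm}$. Replacing $p$ by $(1-\alpha)p$ multiplies $\mu^2/\bar\Delta$ by at least $(1-\alpha)^s$. Janson's inequality~\cite{Ja90} therefore bounds the probability that no member survives by $\exp(-(1-\alpha)^s\mu^2/\bar\Delta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}$(i)$]
We choose the constants in the order $\delta$, $A$, $\kappa$, $\xi$. Here $\delta$ is small in terms of $k$ and $\eps$, then $A$ is large, and then $\kappa$ and $\xi$ are each small in terms of everything chosen earlier. Let $L$ and $c_0$ be given by Proposition~\ref{prop:pinning}. If $\Delta(Q)\leq D$, then $e(Q)\leq nD/2$, so
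\begin{equation}\label{eq:size}
 e(Q)\log n\leq\kappa n^2p/2\qquad\text{and}\qquad d(Q)\leq c_0n^2p.
\end{equation}

Suppose first that $p>1-1/(10k^2)$. With high probability every vertex has at most $n/(5k^2)$ non-neighbours. By~\eqref{eq:balanced}, the parts of $\Pi$ have size at least $0.9n/k$. Choosing $w_2,\dots,w_k$ greedily, we find at least $e(Q)(n/2k)^{k-1}$ extensions across $\Pi$ in $G$. Every pair lies in at most $Dn^{k-2}$ extensions across $\Pi$, so
\[
 \nu_G(Q,\Pi)\geq\frac{e(Q)\,n}{s(2k)^{k-1}D}>R\,d(Q).
\]

Now suppose that $p\leq1-1/(10k^2)$. Fix $Q$ with $\Delta(Q)\leq D$, write $d=d(Q)$, and let $S$ be as in Proposition~\ref{prop:pinning}. For the family of extensions across $S$, we have
\[
 \mu\geq(1-\delta)^kk^{1-k}e(Q)\Lambda.
\]
Consider two distinct intersecting extensions that share $i$ vertices in $V(Q)$ and $j\geq1$ other vertices. The number of choices for their two edges of $Q$ is at most $e(Q)^2$, $2De(Q)$ or $e(Q)$ when $i$ is $0$, $1$ or $2$, respectively. In these three cases the extensions share $\binom j2$, $\binom{j+1}2$ or $\binom{j+2}2-1$ pairs. Therefore
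\[
 \frac{\bar\Delta-\mu}{\mu^2}=O_k\left(\sum_{j=2}^{k-1}\frac1{n^2p\,\lambda_j}+\frac D{e(Q)}\sum_{j=1}^{k-1}\frac1{np\,\lambda_{j+1}}+\frac1{e(Q)}\sum_{j=1}^{k-2}\frac1{\lambda_{j+2}}\right).
\]
By~\eqref{eq:lambda} and~\eqref{eq:size}, this is at most $A\kappa/(e(Q)\log n)$. It follows that $\mu^2/\bar\Delta\geq\phi\,e(Q)$, where $\phi$ is defined by
\[
 \frac1\phi=\frac{k^{k-1}}{(1-\delta)^k\Lambda}+\frac{A\kappa}{\log n}.
\]
Using~\eqref{eq:lambda} and $\log(n^2p)\leq2\log n$, our choice of $\delta$ and $\kappa$ gives
\begin{equation}\label{eq:phi}
 \big((1-\delta)^s-\delta\big)\phi\geq(1+\eps/2)\log(n^2p).
\end{equation}
In particular, $\phi\geq\log n$. Taking $A\geq1/c_0$, we also have $\phi\,e(Q)\leq c_0n^2p$ by~\eqref{eq:size}.

We apply Proposition~\ref{prop:pinning} with $m=Rd$, and with $q$ given by Lemma~\ref{lem:janson} for $\alpha=\delta$. For any witness family $\cW$, the probability that $G$ is typical, contains $Q$, and violates the conclusion for $Q$ is at most
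\begin{equation}\label{eq:fixedQ}
 p^{e(Q)}\Big(2+\frac{\mu(\cW)}d\Big)^{L'd}\exp\big(-(1-\delta)^s\phi\,e(Q)\big),
\end{equation}
where $L'=L'(k,\delta)$. We claim that $\cW$ can be chosen so that
\begin{equation}\label{eq:overhead}
 L'd\,\log\big(2+\mu(\cW)/d\big)\leq\delta\phi\,e(Q).
\end{equation}

If $Q$ is not concentrated, let $\cW$ be the family of all extensions. Then $d=40k\,e(Q)$ and $\mu(\cW)\leq e(Q)\Lambda$. Since $\Lambda\to\infty$ and $2+\Lambda\leq n^k$, we have $\log(2+\Lambda)/\phi\leq Ak\kappa+o(1)$. So~\eqref{eq:overhead} holds because $\kappa$ is small.

If $Q$ is concentrated, take a vertex cover $Z\subset V(Q)$ with $|Z|\leq2e(Q)/D$. Let $\cW$ consist of the sets $\{zw\}$ with $z\in Z$ and $w\notin V(Q)$. Then $\mu(\cW)\leq np|Z|\leq4e(Q)\log n/\kappa$, so the left-hand side of~\eqref{eq:overhead} is at most
\[
 2L'\xi\log\big(2+4/(\kappa\xi)\big)\,e(Q)\log n.
\]
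So~\eqref{eq:overhead} holds because $\xi$ is small and $\phi\geq\log n$.

By~\eqref{eq:phi} and~\eqref{eq:overhead}, the bound~\eqref{eq:fixedQ} is at most $p^{e(Q)}(n^2p)^{-(1+\eps/2)e(Q)}$. There are at most $n^{2i}$ graphs $Q$ with $i$ edges, so the sum over all $Q$ is at most $\sum_{i\geq1}(n^2p)^{-\eps i/2}=o(1)$.
\end{proof}

\section{Cliques in neighbourhoods}\label{sec:high}

The second part of Lemma~\ref{lem:key} does not involve cuts, and a union bound suffices.

\begin{proof}[Proof of Lemma~\ref{lem:key}$(ii)$]
Let $\beta_1\leq\gamma/4$ be small, and fix $Y$ with $1\leq|Y|\leq\beta_1n$. We have
\[
 \PP\big(e(G[Y])>\gamma np|Y|\big)\leq\Big(\frac{e|Y|}{2\gamma n}\Big)^{\gamma np|Y|}\leq e^{-\gamma np|Y|},
\]
and the sum of these bounds over all $Y$ is $o(1)$.

For the second statement, reveal the edges that meet $Y$. We may assume that the degrees and codegrees of the vertices of $Y$ obey (T1). There are then at most $(k+1)^{2np|Y|}$ choices for the sets $N_j(y)$. Fix one, and consider the family of copies of $K_k$ indexed by the tuples $(y,w_1,\dots,w_k)$ with $y\in Y$ and $w_j\in N_j(y)$ for each $j$. None of their edges has been revealed, and
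\[
 \mu\geq|Y|(\gamma np)^kp^{\binom k2}.
\]
The number of pairs of tuples whose cliques share $j$ vertices is $O_k(|Y|(np)^{2k-j})$ if they have the same $y$. By the codegree bound, it is $O_k(|Y|^2(np^2)^j(np)^{2k-2j})$ otherwise. Hence
\[
 \frac{\bar\Delta}{\mu^2}=O_{k,\gamma}\left(\sum_{j=2}^k\Big(\frac1{|Y|\,np\,\lambda_{j+1}}+\frac1{n^2p\,\lambda_j}\Big)\right)=O_{k,\gamma}\left(\frac{1/\log n+\beta_1}{np|Y|}\right).
\]
Thus $\mu^2/\bar\Delta$ exceeds any prescribed constant multiple of $np|Y|$, provided that $\beta_1$ is small enough. By Lemma~\ref{lem:janson} with $\alpha=1/2$, the probability that there are at most $Rnp|Y|$ edge-disjoint copies is then at most $(k+1)^{-3np|Y|}$. Summing over the sets $N_j(y)$ and over $Y$ gives $o(1)$.
\end{proof}

\section{Subgraphs with many labellings}\label{sec:stability}

In this section we prove Lemma~\ref{lem:stability}. We use the hypergraph container theorem of Balogh, Morris and Samotij~\cite{BMS} and of Saxton and Thomason~\cite{ST}, which was applied to the dense Erd\H{o}s--Rothschild problem by H\`an and Jim\'enez~\cite{HJ}. Write $\Delta_i(\cH)$ for the largest number of edges of $\cH$ that contain a given set of $i$ vertices.

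\begin{theorem}[{\cite[Theorem~2.2]{BMS}}]\label{thm:containers}
For all $u\in\mathbb N$ and $a,\theta>0$ there is $C>0$ such that the following holds. Let $\cH$ be a $u$-uniform hypergraph and $\tau\in(0,1)$, and suppose that $\Delta_i(\cH)\leq a\tau^{i-1}e(\cH)/v(\cH)$ for all $i\in[u]$. Then every independent set of $\cH$ contains a set $U$ with $|U|\leq C\tau v(\cH)$ and is contained in $U\cup f(U)$, where $f(U)$ depends only on $U$ and spans at most $\theta e(\cH)$ edges.
\end{theorem}

Put $E_0=(1-1/k)n^2/2$. We also need the following consequence of the removal lemma~\cite{EFR}, Tur\'an's theorem and the stability theorem of Erd\H{o}s and Simonovits~\cite{Si68}. An $n$-vertex graph with $o(n^{k+1})$ copies of $K_{k+1}$ has at most $E_0+o(n^2)$ edges. If it has at least $E_0-o(n^2)$ edges, then it contains all but $o(n^2)$ of the pairs that cross some cut whose parts are as equal as possible.

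\begin{proof}[Proof of Lemma~\ref{lem:stability}]
Choose $\omega>0$ small in terms of $\beta$, and $\theta>0$ small in terms of $\omega$. Let $\cH$ be the $(s+1)$-uniform hypergraph whose vertices are the labelled pairs of $[n]$ and whose edges are the forbidden labelled cliques. A valid labelling of a graph is an independent set of $\cH$.

Put $\tau=n^{-2/(k+2)}=o(p)$. A set of $i$ labelled pairs spanning $j\leq k+1$ vertices lies in $O(n^{k+1-j})$ edges of $\cH$. If it lies in any, then $i-1\leq\binom j2-1\leq(j-2)(k+2)/2$. Since $e(\cH)/v(\cH)=\Theta(n^{k-1})$, Theorem~\ref{thm:containers} applies.

For each set $U$ that it provides, the container $U\cup f(U)$ spans at most $2\theta e(\cH)$ edges. Let $L(e)$ be the set of labels that this container allows on the pair $e$. Let $P$ be the graph of pairs with $L(e)\neq\emptyset$, and put $z(U)=\sum_{e\in P}\log_r|L(e)|$. Call $U$ \emph{heavy} if $z(U)>E_0-\omega n^2$, and \emph{light} otherwise.

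\begin{claim}
If $U$ is heavy, then some cut has at most $\beta n^2/2$ edges of $P$ inside its parts.
\end{claim}

\begin{proof}
Let $J$ be the graph of pairs with $|L(e)|=r$. It has $O(\theta n^{k+1})$ copies of $K_{k+1}$. If $r=2$, then $e(J)=z(U)$. If $r=3$, then the pairs that allow any one colour also form a graph with $O(\theta n^{k+1})$ copies of $K_{k+1}$, and hence with at most $E_0+\omega n^2$ edges. Let $n_2$ be the number of pairs with $|L(e)|=2$. Since $\log_32<2/3-1/30$, we have
\[
 z(U)\leq\frac13\sum_e|L(e)|-\frac{n_2}{30}\leq E_0+\omega n^2-\frac{n_2}{30},
\]
and so $n_2\leq60\omega n^2$. In both cases $e(J)\geq E_0-61\omega n^2$.

Thus $J$ contains all but $\omega'n^2$ of the pairs that cross some balanced cut, where $\omega'\to0$ as $\omega\to0$. Every pair inside a part lies in at least $(n/2k)^{k-1}$ copies of $K_{k+1}$ in $K_n$ whose other pairs all cross the cut. Over all pairs inside parts, at most $\omega'n^{k+1}$ of these copies use a crossing pair outside $J$. If the inside pair is in $P$, then each remaining copy gives an edge of $\cH$ in the container, by Lemma~\ref{lem:labels}$(i)$. So $P$ has $O((\omega'+\theta)n^2)$ edges inside the parts.
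\end{proof}

Only sets $U$ with at most one label on each pair will arise. Say that such a set is \emph{present} if all of its pairs are edges of $G=G(n,p)$. As $\tau=o(p)$, the expected number of present sets is at most
\[
 \sum_{i\leq C\tau v(\cH)}\binom{v(\cH)}ip^i=e^{o(n^2p)}.
\]
Condition on a given $U$ being present, and note that $|U|=o(n^2p)$. By Chernoff's inequality, the following hold with probability $1-e^{-\Omega(n^2p)}$. If $U$ is light, then
\[
 \sum_{e\in P\cap E(G)}\log_r|L(e)|\leq pE_0-\omega n^2p/2.
\]
If $U$ is heavy, then at most $\beta n^2p$ edges of $P\cap G$ lie inside the parts of the cut given by the claim. By Markov's inequality, with high probability there are $e^{o(n^2p)}$ present sets, and all of them satisfy these conclusions.

Now let $H\subset G$ satisfy $c(H)\geq r^{b(G)}$. With high probability $b(G)\geq pE_0-o(n^2p)$. The valid labellings of $H$ whose set $U$ is light therefore number at most
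\[
 e^{o(n^2p)}\,r^{pE_0-\omega n^2p/2}<r^{b(G)}.
\]
So some valid labelling of $H$ has a heavy set $U$. Then $H\subset P\cap G$, and the lemma follows.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:turan} is proved in~\cite{HS,HSZ} for every non-bipartite, strictly $2$-balanced graph $F$ that has an edge whose deletion lowers the chromatic number, with an explicit threshold $p_F$. We expect the counting version to hold in the same generality.

\begin{conj}
Let $F$ be such a graph, let $r\in\{2,3\}$, and let $p\geq(1+\eps)p_F$. With high probability, every subgraph of $G(n,p)$ with the largest number of $r$-edge-colourings containing no monochromatic $F$ is $(\chi(F)-1)$-partite.
\end{conj}

Our argument does not cover four or more colours. There the extremal graphs are not $k$-partite even when $p=1$, and the number of colourings of a multipartite subgraph is no longer determined by its number of edges. It would be interesting to decide whether, for triangles and four colours, an extremal subgraph of $G(n,p)$ must consist of all the edges that cross some partition into four parts.

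\end{document}
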